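\documentclass[11pt, letterpaper, oneside]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\bG}{\mathbb G}
\newcommand{\TU}{\mathbf 1}
\newcommand{\pt}{\star}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{An elementary strictification of \'etale stacky Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Trentinaglia and Zhu that a connected \'etale stacky Lie group is presented by a crossed module formed by its fundamental group and the simply connected Lie group with the same Lie algebra. We obtain the presentation by gluing translates of a single chart. The argument uses neither Lie algebroids nor simplicial manifolds.
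\end{abstract}

\section{Introduction}

A \emph{stacky Lie group} is a differentiable stack with a multiplication which satisfies the group axioms up to coherent isomorphisms. The \emph{\'etale} ones occur as isotropy groups in the integration of Lie algebroids \cite{tseng-zhu}, and as symmetry groups in the symplectic geometry of stacks \cite{hoffman-sjamaar}. For computations one would like to replace them by objects in which the axioms hold strictly.

There is an obvious supply of such objects. Let $\partial: \Gamma \to G$ be a homomorphism from a discrete abelian group into the centre of a Lie group. Together with the trivial action of $G$ on $\Gamma$, this is a \emph{crossed module} $(\Gamma,G)$. Its strict Lie 2-group $\Gamma \ltimes G$ has $G$ as group of objects and $\Gamma \times G$ as group of arrows; the arrow $(\gamma,x)$ goes from $x$ to $\partial(\gamma)x$, and composition multiplies the $\Gamma$-components. The quotient stack $[G/\Gamma]$ is then an \'etale stacky Lie group, and anything equivalent to it is said to be \emph{presented} by $(\Gamma,G)$. Trentinaglia and Zhu \cite{trentinaglia-zhu} discovered that there are no other connected examples:

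\medskip

{\bfseries Theorem \ref{thm: main}.} {\em A connected \'etale stacky Lie group $\cG$ is presented by a crossed module $(\pi_1(\cG),G)$, in which $\pi_1(\cG)$ is discrete and $G$ is the connected, simply connected Lie group integrating the Lie algebra of $\cG$.}

\medskip

\noindent (The terminology is that of \cite{trentinaglia-zhu} and is recalled below. No separation or properness assumption is made on $\cG$.)

The proof in \cite{trentinaglia-zhu}, the only one known to us, starts from a homomorphism $p: G \to \cG$ provided by Zhu's Lie II theorem for Lie algebroids \cite{zhu-lie2}. This homomorphism is built by means of $A$-path spaces, Kan replacement \cite{zhu-kan}, and Morita equivalences of simplicial manifolds. Further applications of the same theory show that $p$ is an \'etale atlas. The resulting presentation is only semistrict, and its constraints are removed in a separate step.

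We keep the plan of presenting $\cG$ through $p$, but we construct $p$ by hand. A chart at the unit of $\cG$ is a local homomorphism from $G$, and we glue its translates. There are two \v Cech obstructions, which vanish because $\pi_1(G)$ and $\pi_2(G)$ do. The glued map is \'etale by construction. Isomorphisms between maps into $\cG$ are determined by their value at one point, so the coherence conditions for $p$ need only be checked at the identity. Finally, we transport the product of $\cG$ along $p$, and the result is strict from the outset.

Besides generalities on stacks, monoidal categories and algebraic topology, we use two classical facts about ordinary finite-dimensional Lie groups. Both enter the original proof as well.
\begin{itemize}
\item[(L)] Every local Lie group is isomorphic, near the identity, to a connected and simply connected Lie group (Lie's theorems \cite[Chapter 10]{pontryagin}).
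\item[(C)] Every Lie group has trivial $\pi_2$ (Cartan's theorem; see \cite[V.7]{brocker-tomdieck} for compact groups and \cite[Chapter XV]{hochschild} for the reduction to that case).
\end{itemize}
No result of \cite{trentinaglia-zhu, zhu-lie2, zhu-kan} is used.

The individual ideas have precedents. The local group of an \'etale stacky group appears in \cite[Section 5]{tseng-zhu} and \cite[Section 4.1]{wockel-zhu}. Our first obstruction is the one in Schreier's monodromy principle \cite[Chapter II]{chevalley}, and the second is Giraud's class of a gerbe \cite{giraud}; compare the cocycle descriptions of extensions of smooth 2-groups in \cite{schommer-pries, wockel-zhu}. The relevance of $\pi_2$ to the enlargement of local groups goes back to Cartan, Smith and van Est (see the introduction of \cite{wockel-zhu}). Reading off a crossed module from a group which covers a group stack is a standard device \cite{aldrovandi-noohi}. The interplay of discreteness and connectedness, and the monodromy map of our last section, come from \cite{trentinaglia-zhu}.

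\section{From stacky Lie groups to local Lie groups}

\subsection{Background on stacky Lie groups}\label{ssec: background}

We work with stacks on the site of smooth manifolds \cite{behrend-xu}. An atlas $U \to \cG$ is \emph{\'etale} if the Lie groupoid $U \times_\cG U \rightrightarrows U$ is \'etale.

\begin{defi}
An \emph{\'etale stacky Lie group} is a group object, in the coherent sense of \cite{baez-lauda}, in the 2-category of stacks which admit an \'etale atlas. It is \emph{connected} if any two points $\pt \to \cG$ are isomorphic to the values at $0$ and $1$ of a map $\R \to \cG$.
\end{defi}

Fix an \'etale stacky Lie group $\cG$. For a manifold $M$, the maps $M \to \cG$ form a monoidal groupoid $\cG(M)$, with product $\otimes$, unit $\TU$, associator $a$ and unit constraints $\ell_x: \TU \otimes x \to x$, $r_x: x \otimes \TU \to x$. Every object is invertible up to isomorphism, and the whole structure is compatible with pullback.

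\begin{notn}
We write $x(m)$ for the value of $x \in \cG(M)$ at $m \in M$, and $q(f)$ for a composite $q \circ f$. Points of $\cG$ and their isomorphisms are also regarded as constant maps and isomorphisms over any $M$. We write $x \cong y$ if $x$ and $y$ are isomorphic, and $x \approx y$ if they are isomorphic near each point of $M$. Finally, $\Pi$ is the abstract group of isomorphism classes of points of $\cG$, and $A$ is the automorphism group of the point $\TU$.
\end{notn}

A \emph{homomorphism} of stacky Lie groups is a map $p$ with 2-isomorphisms $t_{x,y}: p(x) \otimes p(y) \to p(x \otimes y)$ and $u: \TU \to p(\TU)$ satisfying the axioms of a monoidal functor. When the source is a Lie group, these read
\begin{equation}\label{eq: coherence}
\begin{gathered}
t_{xy,z} \circ (t_{x,y} \otimes \id) = t_{x,yz} \circ (\id \otimes\, t_{y,z}) \circ a, \\
t_{1,x} \circ (u \otimes \id) = \ell, \qquad t_{x,1} \circ (\id \otimes\, u) = r.
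\end{gathered}
\end{equation}
An \emph{equivalence} is a homomorphism which has an inverse homomorphism up to monoidal 2-isomorphisms. For this it suffices that the underlying map of stacks be an equivalence, since $t$ and $u$ can be transported to an adjoint quasi-inverse \cite{kelly}.

\subsection{\'Etale maps and rigidity}

\begin{defi}\label{def: etale}
Let $q: U \to \cG$ be a map from a manifold. A \emph{lift} of $x \in \cG(M)$ is a pair $(f,\alpha)$ consisting of a smooth map $f: M \to U$ and an isomorphism $\alpha: x \to q(f)$. We call $q$ \emph{\'etale} if, for all $M$, $x$ and $m \in M$, each lift of the point $x(m)$ extends to a lift of $x$ near $m$, and any two such extensions agree near $m$.
\end{defi}

An \'etale atlas has this property, because lifts of $x$ are sections of the local diffeomorphism $M \times_\cG U \to M$. The property is local on $U$. It is preserved when $q$ is replaced by an isomorphic map, or composed with a diffeomorphism or with a translation $c \otimes -$ by a point $c$, the latter being a self-equivalence of the stack $\cG$.

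For the rest of this section we fix an \'etale atlas $q: U \to \cG$ and a lift $(e,\epsilon)$ of the point $\TU$.

\begin{lemma}\label{lem: constant}
Along any \'etale map, every lift of $\TU \in \cG(M)$ is locally constant.
\end{lemma}
\begin{proof}
A lift $(f,\alpha)$ and the constant lift $(f(m),\alpha(m))$ have the same value at $m$, so they agree near $m$.
\end{proof}

\begin{lemma}\label{lem: rigidity}
Let $x,y \in \cG(M)$.
\begin{itemize}
\item[\rm (i)] The rule $\sigma \mapsto \ell_x \circ (\sigma \otimes \id_x) \circ \ell_x^{-1}$ identifies the group of locally constant functions $M \to A$ with $\Aut(x)$. Under this identification $\phi \circ \sigma = \sigma \circ \phi$ for every isomorphism $\phi: x \to y$. In particular, $A$ is abelian.
\item[\rm (ii)] If $M$ is connected and simply connected and $x \approx y$, then evaluation at any $m \in M$ is a bijection $\Isom(x,y) \to \Isom(x(m),y(m))$.
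\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\sigma$ is an automorphism of $\TU \in \cG(M)$, then $(e,\epsilon \circ \sigma)$ is a lift of $\TU$, so $\sigma$ is locally constant by Lemma \ref{lem: constant}. The first claim follows because $- \otimes x$ is a self-equivalence of $\cG(M)$. The second is the naturality of $\ell$, and the third is the case $M = \pt$, $x = y = \TU$ of the second.

(ii) By (i), the local isomorphisms from $x$ to $y$ are the local sections of a principal $A$-bundle over $M$, with $A$ discrete. This bundle is trivial. Hence $A$ acts simply transitively on both sets, and evaluation is equivariant.
\end{proof}

\subsection{The local group}

\begin{prop}\label{prop: local}
There are a connected, simply connected Lie group $G$, an open neighbourhood $W$ of $1 \in G$, and an \'etale map $q: WW \to \cG$ such that $q(1) \cong \TU$ and
\begin{equation}\label{eq: local}
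q(xy) \cong q(x) \otimes q(y) \qquad \text{for all smooth maps } x,y: M \to W.
\end{equation}
\end{prop}
\begin{proof}
For a pointed manifold $(M,m)$, consider the pairs $(x,\xi)$, where $x$ is a germ at $m$ of a map to $\cG$ and $\xi: \TU \to x(m)$ is an isomorphism. Let $F(M,m)$ be the set of such pairs modulo germs of isomorphisms respecting $\xi$. It is a monoid, naturally in $(M,m)$, under
\[
(x,\xi)\,(y,\eta) = \bigl(x \otimes y,\ (\xi \otimes \eta) \circ \ell_\TU^{-1}\bigr).
\]
Indeed, $a$, $\ell$ and $r$ respect the second components, by naturality and Mac Lane's coherence theorem \cite{maclane}.

The rule $f \mapsto (q(f),\epsilon)$ is a bijection from smooth germs $(M,m) \to (U,e)$ to $F(M,m)$. It is surjective because the lift $(e,\epsilon \circ \xi^{-1})$ of $x(m)$ extends near $m$. It is injective because, if $\alpha: q(f) \to q(f')$ respects $\epsilon$, then $(f,\id)$ and $(f',\alpha)$ are lifts of $q(f)$ with the same value at $m$.

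By Yoneda's lemma, $(U,e)$ is a monoid in the category of germs of manifolds, and its product satisfies $q(xy) \cong q(x) \otimes q(y)$ over a neighbourhood of $(e,e)$ in $U \times U$. Since $xe = x = ex$, the implicit function theorem provides smooth inverses near $e$. Thus $(U,e)$ is a local Lie group. Use (L) to identify it with the germ of a connected, simply connected Lie group $G$, and take $W$ small enough.
\end{proof}

The Lie algebra of $\cG$ is by definition that of the local group $(U,e)$ \cite{tseng-zhu, wockel-zhu}, so $G$ integrates it.

\section{The covering homomorphism of a stacky Lie group}

Let $G$, $W$ and $q$ be as in Proposition \ref{prop: local}. Choose a left invariant Riemannian metric on $G$, and a strongly convex open ball $V$ about $1$ so small that $VV^{-1} \subset W$. The translates $V_g = gV$, $g \in G$, form a good cover of $G$: their nonempty finite intersections are convex, hence contractible. Note that $V \subset W$, and that $g^{-1}h \in W$ whenever $V_g$ meets $V_h$.

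\begin{lemma}\label{lem: gluing}
There are points $c_g$ of $\cG$, with $c_1 = \TU$, and an \'etale map $p: G \to \cG$ whose restriction to each $V_g$ is isomorphic to
\[
p_g: V_g \to \cG, \qquad p_g(x) = c_g \otimes q(g^{-1}x).
\]
\end{lemma}
\begin{proof}
(Part I. Choice of the $c_g$.)\ \ When $V_g$ meets $V_h$, let $c_{gh} \in \Pi$ be the class of $q(g^{-1}h)$. By \eqref{eq: local}, $c_{gh}c_{hk} = c_{gk}$ whenever $V_g \cap V_h \cap V_k \neq \emptyset$. So the $c_{gh}$ are the transition functions of a principal bundle over $G$ with discrete group $\Pi$. As $G$ is simply connected, this bundle has a section with any prescribed value at $1$. The $V_g$ being connected, a section amounts to elements $c_g \in \Pi$ with $c_g c_{gh} = c_h$. We represent them by points, with $c_1 = \TU$. Over $V_g \cap V_h$, \eqref{eq: local} now gives
\[
p_g(x) \cong c_g \otimes q(g^{-1}h) \otimes q(h^{-1}x) \cong c_h \otimes q(h^{-1}x) = p_h(x).
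\]

(Part II. Gluing.)\ \ Choose isomorphisms $\phi_{gh}: p_h \to p_g$ over the nonempty double intersections. Triple intersections are connected, so by Lemma \ref{lem: rigidity}(i) there are constants $\sigma_{ghk} \in A$ with
\[
\phi_{gh} \circ \phi_{hk} = \sigma_{ghk} \circ \phi_{gk}.
\]
Elements of $A$ commute with all isomorphisms. Computing $\phi_{gh} \circ \phi_{hk} \circ \phi_{kl}$ in two ways therefore gives $\sigma_{ghk}\sigma_{gkl} = \sigma_{hkl}\sigma_{ghl}$, that is, $\sigma$ is a \v Cech 2-cocycle.

The \v Cech cohomology of a good cover with constant coefficients is singular cohomology. By (C) we have $\pi_1(G) = \pi_2(G) = 0$, so $H^2(G;A) = 0$ by the Hurewicz and universal coefficient theorems. Hence $\sigma_{ghk} = \tau_{gh}\tau_{hk}\tau_{gk}^{-1}$ for some $\tau_{gh} \in A$, and the isomorphisms $\tau_{gh}^{-1} \circ \phi_{gh}$ satisfy the cocycle condition. Since $\cG$ is a stack, the $p_g$ glue to a map $p$. It is \'etale because each $p_g$ is.
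\end{proof}

In particular, $p|_V \cong q|_V$ and $p(1) \cong \TU$.

\begin{lemma}\label{lem: multiplicative}
For all smooth maps $x,y: M \to G$ one has $p(xy) \approx p(x) \otimes p(y)$.
\end{lemma}
\begin{proof}
Suppose first that $y$ takes values in $V$. Fix $m \in M$ and put $g = x(m)$. Near $m$, both $x$ and $xy$ take values in $V_g$, so that
\[
p(xy) \cong c_g \otimes q(g^{-1}xy) \cong c_g \otimes q(g^{-1}x) \otimes q(y) \cong p(x) \otimes p(y).
\]
Next, the maps $y$ for which the claim holds for every $x$ are closed under products:
\[
p(xyy') \approx p(xy) \otimes p(y') \approx p(x) \otimes p(y) \otimes p(y') \approx p(x) \otimes p(yy').
\]
Finally, near $m$ any $y$ is a product of maps with values in $V$. Indeed, $y(m)^{-1}y$ is such a map, and $y(m)$ is a product of elements of $V$ because $G$ is connected.
\end{proof}

\begin{prop}\label{prop: homomorphism}
The \'etale map $p: G \to \cG$ underlies a homomorphism $(p,t,u)$.
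\end{prop}
\begin{proof}
Choose $u: \TU \to p(1)$. By Lemmas \ref{lem: multiplicative} and \ref{lem: rigidity}(ii), there is a unique isomorphism $t_{x,y}: p(x) \otimes p(y) \to p(xy)$ over $G \times G$ with $t_{1,1} = u \circ \ell_\TU \circ (u \otimes u)^{-1}$. The conditions \eqref{eq: coherence} are equalities of isomorphisms over $G^3$ or $G$. By Lemma \ref{lem: rigidity}(ii) again, it is enough to check them at the identity. There, once $p(1)$ is identified with $\TU$ through $u$, they become
\[
\ell_\TU \circ (\ell_\TU \otimes \id) = \ell_\TU \circ (\id \otimes\, \ell_\TU) \circ a_{\TU,\TU,\TU}, \qquad \ell_\TU = \ell_\TU, \qquad \ell_\TU = r_\TU,
\]
and these hold in every monoidal category.
\end{proof}

From now on we assume that $\cG$ is connected.

\begin{lemma}\label{lem: surjective}
Every map $M \to \cG$ lifts along $p$ near each point of $M$.
\end{lemma}
\begin{proof}
Since $p$ is \'etale, it suffices to lift points. The classes of the points $p(g)$ form a subgroup $H \subset \Pi$. Let $x: \R \to \cG$ be a path, let $s_0 \in \R$, and let $c$ be a point inverse to $x(s_0)$. The value of $c \otimes x$ at $s_0$ is isomorphic to $p(1)$, so this path lifts near $s_0$. Hence the coset $[x(s)]H$ is a locally constant, and thus constant, function of $s$. As $\cG$ is connected, $H = \Pi$.
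\end{proof}

\section{From the covering homomorphism to a crossed module}

For a manifold $M$, let $\bG(M)$ be the groupoid whose objects are the smooth maps $M \to G$, and whose arrows $x \to y$ are the isomorphisms $p(x) \to p(y)$. We multiply objects pointwise, and arrows $\alpha: x \to y$, $\alpha': x' \to y'$ by
\[
\alpha \cdot \alpha' = t_{y,y'} \circ (\alpha \otimes \alpha') \circ t_{x,x'}^{-1}: xx' \to yy'.
\]
This product is a bifunctor. By \eqref{eq: coherence} and the naturality of $a$, $\ell$ and $r$, it is \emph{strictly} associative and unital. By construction, $(p,t,u)$ is a fully faithful monoidal functor $\bG(M) \to \cG(M)$, compatible with pullback. In products we abbreviate $\id_x$ to $x$.

\begin{defi}
Let $\Gamma$ be the monoid of arrows of $\bG(\pt)$ with source $1$, and let $\partial: \Gamma \to G$ be the homomorphism which assigns to an arrow its target.
\end{defi}

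Through $u$, an arrow of $\bG(M)$ with source $1$ is the same as a lift of $\TU$ along $p$. By Lemma \ref{lem: constant}, \emph{these arrows are exactly the locally constant functions $M \to \Gamma$.}

\begin{lemma}\label{lem: central}
One has $x \cdot \gamma = \gamma \cdot x$ for all $x: M \to G$ and $\gamma \in \Gamma$. Moreover, $\Gamma$ is an abelian group and $\partial(\Gamma)$ is central in $G$.
\end{lemma}
\begin{proof}
By pullback we may assume that $x$ is the identity map of $M = G$. The arrow $x \cdot \gamma \cdot x^{-1}$ has source $1$, so it is a locally constant function $G \to \Gamma$. Its value at $1$ is $\gamma$, hence it equals $\gamma$. Comparing targets, we see that $\partial\gamma$ is central. For $\gamma,\gamma' \in \Gamma$, the functoriality of the product now gives
\begin{equation}\label{eq: interchange}
\gamma' \cdot \gamma = (\gamma' \cdot \partial\gamma) \circ \gamma = (\partial\gamma \cdot \gamma') \circ \gamma = \gamma \cdot \gamma'.
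\end{equation}
If $\overline\gamma: \partial\gamma \to 1$ is the inverse of $\gamma$ under composition, then \eqref{eq: interchange} shows that $\gamma' = \overline\gamma \cdot (\partial\gamma)^{-1}$ is its inverse in $\Gamma$.
\end{proof}

Thus $(\Gamma,G)$ is a crossed module of the kind described in the introduction.\footnote{If all manifolds are required to be second countable, then $\Gamma$ is countable, as it should be. Indeed, countably many $V_g$ cover $G$, and the lifts of $\TU$ along $p_g$ inject into a fibre of the \'etale atlas.}

\begin{thm}\label{thm: presentation}
The stacky Lie group $\cG$ is presented by $(\Gamma,G)$.
\end{thm}
\begin{proof}
Every arrow $\alpha: x \to y$ of $\bG(M)$ can be written uniquely as $\gamma \cdot x$, where $\gamma = \alpha \cdot x^{-1}$ is a locally constant function $M \to \Gamma$, and then $y = \partial(\gamma)x$. By Lemma \ref{lem: central} and \eqref{eq: interchange},
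\[
(\gamma \cdot x) \cdot (\gamma' \cdot x') = (\gamma\gamma') \cdot (xx'), \qquad
\bigl(\gamma' \cdot \partial(\gamma)x\bigr) \circ (\gamma \cdot x) = (\gamma'\gamma) \cdot x.
\]
So $\bG(M)$ is, naturally in $M$, the monoidal groupoid of smooth maps from $M$ to the objects and arrows of $\Gamma \ltimes G$. The stackification of $M \mapsto \bG(M)$ is therefore $[G/\Gamma]$. Stackification preserves finite products, so the monoidal functors $\bG(M) \to \cG(M)$ extend to a homomorphism $[G/\Gamma] \to \cG$. These functors are fully faithful, and locally essentially surjective by Lemma \ref{lem: surjective}. Hence the homomorphism is an equivalence of stacks, and thus of stacky Lie groups (Subsection \ref{ssec: background}).
\end{proof}

\section{Identification of the fundamental group}

It remains to recognize $\Gamma$. Put $S^1 = \R/\Z$. Following \cite[Section 5]{trentinaglia-zhu}, a \emph{loop} is a map $S^1 \to \cG$ whose value at $0$ is isomorphic to $\TU$, and a \emph{homotopy} is a map $S^1 \times \R \to \cG$ whose restriction to $\{0\} \times \R$ is isomorphic to $\TU$. The group $\pi_1(\cG)$ consists of the homotopy classes of loops, multiplied by concatenating representatives which are constant near $0$. (The proof below applies equally if the isomorphisms with $\TU$ are made part of the data.)

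\begin{lemma}\label{lem: pi1}
There is an isomorphism of groups $\pi_1(\cG) \cong \Gamma$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm: presentation} we may take $\cG = [G/\Gamma]$. A map $M \to \cG$ is then a principal $\Gamma$-bundle $P \to M$ with an equivariant smooth map $b: P \to G$. For a loop, the bundle has a monodromy $\gamma \in \Gamma$, which involves no choices since $\Gamma$ is abelian. Monodromy is invariant under homotopy and multiplicative under concatenation, so it defines a homomorphism $\pi_1(\cG) \to \Gamma$.

An isomorphism of the loop with $\TU$ at $0$ is a point $z \in P$ over $0$ with $b(z) = 1$. Let $\lambda: \R \to P$ be the lift of $\R \to S^1$ starting at $z$. Then $\lambda(s+1) = \gamma\lambda(s)$, and $f = b \circ \lambda$ satisfies
\begin{equation}\label{eq: periodic}
f(0) = 1, \qquad f(s+1) = \partial(\gamma)f(s).
\end{equation}
Conversely, a smooth $f: \R \to G$ satisfying \eqref{eq: periodic} defines a loop with monodromy $\gamma$: let $P$ be the quotient of $\Gamma \times \R$ by $(\delta,s+1) \sim (\delta\gamma,s)$, and put $b[\delta,s] = \partial(\delta)f(s)$. This recovers the original loop up to isomorphism, and it turns smooth families of solutions of \eqref{eq: periodic} into homotopies. So we need only show that, for each $\gamma$, solutions exist and any two of them are joined by a smooth family.

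Since $G$ is connected, there is a smooth path $[0,1] \to G$ from $1$ to $\partial\gamma$ which is constant near its ends, and it extends to a solution. If $f_0$ and $f_1$ are solutions, then $f_0^{-1}f_1$ is periodic, hence a based loop in $G$. Since $G$ is simply connected, there is a smooth family $(h_v)_{v \in \R}$ of based loops with $h_0 = 1$ and $h_1 = f_0^{-1}f_1$. The solutions $f_0h_v$ join $f_0$ to $f_1$.
\end{proof}

Theorem \ref{thm: presentation} and Lemma \ref{lem: pi1} together give the result announced in the introduction.

\begin{thm}\label{thm: main}
A connected \'etale stacky Lie group $\cG$ is presented by a crossed module $(\pi_1(\cG),G)$, in which $\pi_1(\cG)$ is discrete and $G$ is the connected, simply connected Lie group integrating the Lie algebra of $\cG$. \qed
\end{thm}

\end{document}
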